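\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\logDR}{\mathsf{logDR}}
\newcommand{\aj}{\mathsf{aj}}
\newcommand{\Cont}{\mathrm{Cont}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\mdeg}{\underline{\mathrm{deg}}_{k,A}}
\newcommand{\ow}{\overline w}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

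\title{A short proof of the formula for\\ logarithmic double ramification cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holmes, Molcho, Pandharipande, Pixton, and Schmitt expressed the logarithmic
double ramification cycle in terms of piecewise polynomials. Their proof rests
on virtual localization. Chiodo and Holmes found a shorter one, based on the
Thom--Porteous formula and a generalization of Mumford's formula to moduli of
roots on twisted curves.

We give a simpler proof. We keep the idea of summing over $r$th roots, but the
roots are ordinary line bundles on nodal curves over a projective variety, and
Riemann--Roch is needed only for one divisor class and a bound on denominators.
The formula then appears directly, as the average over the roots of the
exponential of a divisor. Twisted curves, Bernoulli polynomials, sums over
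graphs, and Ehrhart theory are not used.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Double ramification cycles}

Let $\oM_{g,n}$ be the moduli space of stable curves of genus $g$ with
$n\geq 1$ markings $x_1,\ldots,x_n$. Integers $k$ and $A=(a_1,\ldots,a_n)$ with
$\sum_i a_i=k(2g-2+n)$ determine a line bundle
\[
\cL=(\omega^{\log})^{\otimes k}\Big(-\sum_{i=1}^n a_ix_i\Big)
\]
of degree $0$ on the universal curve. Write $\mathcal J\to\oM_{g,n}$ for the
Jacobian of line bundles of multidegree $0$, and $o$ for its zero section. Over
the nonsingular curves, $\cL$ defines a section $\aj$ of $\mathcal J$, and the
double ramification cycle is $\aj^*[o]$. Its standard extension to $\oM_{g,n}$
is computed by Pixton's formula \cite{JPPZ,BHPSS}.

\subsection{Logarithmic double ramification cycles}

The cones $\sigma_\Gamma=\RR_{\geq0}^{E(\Gamma)}$ of edge lengths of the stable
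graphs $\Gamma$ glue to a cone stack $\Sigma_{\oM_{g,n}}$. Its subdivisions
correspond to the log modifications $X\to\oM_{g,n}$, and
$\mathsf{logCH}^*(\oM_{g,n})$ is the direct limit of the Chow rings of the
nonsingular $X$.

Let $U\subset X$ be the largest open substack to which $\aj$ extends. For
sufficiently fine $X$, the locus $\aj^{-1}(o)\subset U$ is proper, and the
push-forward to $X$ of the refined Gysin class $o^![U]$ represents a class
\[
\logDR_{g,A}\in\mathsf{logCH}^g(\oM_{g,n})
\]
independent of $X$ \cite{Holmes,HPS}. Holmes, Molcho, Pandharipande, Pixton, and
Schmitt \cite{HMPPS} found an explicit formula for it. We recall their statement
in Sections \ref{sec:stab} and \ref{sec:formula}, and compare the proofs in
Sections \ref{sec:earlier} and \ref{sec:plan}.

\subsection{Stability conditions}\label{sec:stab}

We use the following notation for graphs.

\vspace{6pt}
\noindent$\bullet$ A half-edge $h$ is regarded as an edge oriented towards the
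vertex of $h$. The opposite half-edge is $h'$. A \emph{flow} is a function $I$ on
half-edges with $I(h')=-I(h)$, and
$\dv(I)(v)=\sum_{h\text{ at }v}I(h)$. For a set $G$ of vertices, $\val(G)$ is the
number of edges joining $G$ to its complement.

\vspace{6pt}
\noindent$\bullet$ A \emph{stability condition} $\theta$ attaches rational
numbers of sum $0$ to the vertices of each stable graph $\Gamma$, additively
under contractions \cite{KP}. A \emph{quasi-stable} graph $\widehat\Gamma$ is
obtained by inserting one \emph{exceptional} vertex into some edges of $\Gamma$.
We put $\theta=0$ on these vertices.

\vspace{6pt}
\noindent$\bullet$ Let $D\in\ZZ^{V(\widehat\Gamma)}$ have sum $0$ and value $1$
at each exceptional vertex. It is \emph{$\theta$-semistable} if
\begin{equation}\label{eq:stab}
D(G)\leq\theta(G)+\tfrac12\val(G)\qquad\text{for all }G\subset V(\widehat\Gamma)\,.
\end{equation}
It is \emph{$\theta$-stable} if, moreover, the inequality is strict whenever both
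$G$ and its complement meet $V(\Gamma)$. We call $\theta$ \emph{nondegenerate} if
semistability implies stability, and \emph{small} if $D=0$ is semistable on every
stable graph.

\vspace{6pt}
Let $\theta$ be nondegenerate, and let $\mdeg$ be the multidegree of $\cL$. For
positive edge lengths $\ell$ on $\Gamma$, there is a unique quasi-stable
subdivision $(\widehat\Gamma,\widehat\ell\,)$ carrying a function $\alpha$ such
that
\begin{enumerate}
\item[(i)] $\alpha$ is linear on the edges, with integral slopes $I$, and
vanishes at the vertex of $x_1$,
\item[(ii)] $D=\mdeg-\dv(I)$ is $\theta$-stable.
\end{enumerate}
The loci where $(\widehat\Gamma,I)$ is constant are the open cones of a
subdivision $\widetilde\Sigma^\theta$ of $\Sigma_{\oM_{g,n}}$. On each cone,
$\widehat\ell$ and the values $\alpha(v)$ are integral linear functions of
$\ell$. These facts, which are needed to state the formula, are due to Abreu and
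Pacini \cite{AP1,AP2}. We include a proof in Section \ref{sec:subdivision}.

The subdivision defines a log modification $\oM^\theta_{g,A}$. The lengths
$\widehat\ell$ define a quasi-stable model $\mathcal C^\theta$ of its universal
curve, and $\alpha$ defines a vertical Cartier divisor on $\mathcal C^\theta$.
The line bundle $\cL^\theta=\cL(\alpha)$ has multidegree $D$. Let
$\mathsf{DR}^{\mathsf{op}}(\cL^\theta)$ be the pull-back of the universal double
ramification class of \cite{BHPSS} along the map classifying
$(\mathcal C^\theta,\cL^\theta)$.

\begin{introtheorem}[\cite{HMPPS}]\label{thmA}
For small nondegenerate $\theta$, the class
$\mathsf{DR}^{\mathsf{op}}(\cL^\theta)$ on $\oM^\theta_{g,A}$ represents
$\logDR_{g,A}$.
\end{introtheorem}

\subsection{Formula for \texorpdfstring{$\logDR$}{logDR}}\label{sec:formula}

On a nonsingular space with a normal crossings divisor, there is a ring
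homomorphism $\Phi$ from strict piecewise polynomials on the cone stack to the
Chow ring \cite{HS,MPS}. It commutes with pull-back. It sends a piecewise linear
function to the boundary divisor whose coefficients are the values on the
primitive generators of the rays. We need nothing else about $\Phi$, and extend
it to power series by truncation.

Let $\Gamma$ be a connected graph, and let $D\in\ZZ^{V(\Gamma)}$ have sum $0$. A
\emph{weighting mod $r$} of $(\Gamma,D)$ is a flow $w$ with values in $\ZZ/r$ and
$\dv(w)\equiv D$. There are $r^{h^1(\Gamma)}$ weightings. Write $\ow(h)$ for the
representative of $w(h)$ in $\{0,\ldots,r-1\}$, and put
\[
\Cont^r_{\Gamma,D}=r^{-h^1(\Gamma)}\sum_w\,
\exp\Big(\sum_{e=\{h,h'\}}\frac{\ow(h)\,\ow(h')}{2}\,\ell_e\Big)\,.
\]
For large $r$, each coefficient is a polynomial in $r$ (Lemma \ref{lem:poly}).
Setting $r=0$ in these polynomials gives a series $\Cont_{\Gamma,D}$. On the cone
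of $\widetilde\Sigma^\theta$ indexed by $(\widehat\Gamma,I)$, define
\[
\mathfrak P=\Cont_{\widehat\Gamma,D}(\widehat\ell\,)\,,\qquad
\mathfrak L=\sum_{v\in V(\widehat\Gamma)}(D+\mdeg)(v)\,\alpha(v)\,.
\]
With $\eta=k^2\kappa_1-\sum_ia_i^2\psi_i$, let
\[
\mathbf P^\theta_{g,A}=\exp\Big(-\frac12\big(\eta+\Phi(\mathfrak L)\big)\Big)
\cdot\Phi(\mathfrak P)\ \in\ \mathsf{logCH}^*(\oM_{g,n})\,.
\]

\begin{introtheorem}[\cite{HMPPS}]\label{thmB}
For small nondegenerate $\theta$, the part of $\mathbf P^\theta_{g,A}$ of
codimension $g$ equals $\logDR_{g,A}$. The parts of higher codimension vanish.
\end{introtheorem}

The first assertion is the main theorem of \cite{HMPPS}. The second is a
by-product. It is proven in \cite[Theorem C]{HMPPS} also when $\theta$ is not
small, a case that we do not treat.

\subsection{Earlier proofs}\label{sec:earlier}

In \cite{HMPPS}, Theorem \ref{thmA} is deduced from a criterion of Holmes and
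Schwarz \cite{HS}. Theorem \ref{thmB} then follows from the universal formula of
\cite{BHPSS}, which depends on virtual localization for target varieties
\cite{JPPZ2}.

The simplest proof known to us is that of Chiodo and Holmes \cite{CH}. They apply
the Thom--Porteous formula on the stack of $r$th roots of $\cL^\theta$ over
twisted curves and obtain
\begin{equation}\label{eq:CH}
\logDR_{g,A}=r\,\epsilon_*c_g\big(-R\pi_*(\cL^\theta)^{1/r}\big)
\end{equation}
for every $r$, where $\epsilon$ forgets the root. They extend Chiodo's formula
\cite{Chiodo} for the Chern character to the universal Picard stack, and identify
the constant term in $r$ of \eqref{eq:CH} with Pixton's sum over graphs. The sum
is finally rewritten in piecewise polynomials by the method of \cite{HMPPS}.
Their results go further than ours, covering higher Chern classes and positive
characteristic. A $K$-theoretic version of \eqref{eq:CH} is given in \cite{ACHHL}.
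For the case $r=1$, see also \cite{HKP,Molcho}.

\subsection{Plan of the proof}\label{sec:plan}

We take from Chiodo and Holmes the idea of summing over roots: Proposition
\ref{prop:sum} is our form of \eqref{eq:CH}. Rescaling by $r^{2g}$, so that only
$\ch_1$ survives at $r=0$, goes back to \cite{JPPZ}. The simplification lies in
the removal of the theory that surrounds these two ideas.

\begin{enumerate}
\item[(i)] \emph{No moduli of roots or twisted curves.} After a generically
finite base change, the $r^{2g}$ roots on the generic fiber extend to line
bundles $M$ on blow-ups of the curve, by a counting argument (Proposition
\ref{prop:roots}). Each $M$ has a vector bundle $\cE_M$ of rank $g$, and the
Euler classes add up to $\logDR_{g,A}$.

\item[(ii)] \emph{No formula of Mumford--Chiodo type.} We only show that
$\ch_j(\cE_M)$ has denominator $r^{j+1}$ and find the leading term $\Theta$ of
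$r^2\ch_1(\cE_M)$. This is a calculation on one $\mathbb P^1$-bundle (Proposition
\ref{prop:RR}).

\item[(iii)] \emph{No sums over graphs.} By (ii), $r^{2g}c_g(\cE_M)$ is
$\Theta^g/g!$ modulo $r$. The divisor $\Theta$ is piecewise linear up to a fixed
class, so the average of $\exp\Theta$ is already in the required form. The
product rule for strata classes and their comparison with piecewise polynomials
\cite[Section 6]{HMPPS} are not needed.

\item[(iv)] \emph{No Ehrhart theory.} Polynomiality in $r$ follows from a
recursion which deletes one edge (Lemma \ref{lem:poly}).
\end{enumerate}

Beyond the definitions above, we use only intersection theory and Riemann--Roch
\cite{Fulton,Vistoli}, Picard spaces of nodal curves \cite[Chapters 8--9]{BLR},
Chow's lemma, and resolution of singularities.

Several of the tools have precedents. Roots on blown-up curves are the limit
roots of Caporaso, Casagrande, and Cornalba \cite{CCC}; for a logarithmic
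treatment, see \cite{HO}. Lemma \ref{lem:poly} is a theorem of Pixton
\cite[Appendix]{JPPZ}, proven there by Ehrhart theory and a $p$-adic argument.
Spelier \cite{Spelier} shifts weights along an edge, as we do, to pass from
polynomiality in $r$ to polynomiality in $A$; see also the formula of Zagier in
\cite{Pixton}. The use of convexity in Section \ref{sec:subdivision} is in the
spirit of Oda and Seshadri \cite{OS}.

\subsection*{Conventions}

The ground field is $\mathbb C$, and Chow groups have rational coefficients.
Pull-backs of line bundles and their Chern classes keep the same name.

\section{Theorem \ref{thmA}}

\subsection{An Euler class}\label{sec:euler}

Let $S$ be a nonsingular variety or Deligne--Mumford stack. Let
$\pi\colon C\to S$ be a family of connected nodal curves of genus $g$, with a
section $x_1$ through the smooth locus, and let $L$ be a line bundle of degree
$0$. Tensoring $L$ by a line bundle from $S$ does not change
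\[
\eta_L=\pi_*\big(c_1(L)^2\big)\,,
\]
so we always assume that $L$ is trivialized along $x_1$. Let $J\to S$ be the
Jacobian of multidegree $0$. On the open locus $S_0\subset S$ where $L$ has
multidegree $0$, we have a map $\aj_L\colon S_0\to J$. Put $Z(L)=\aj_L^{-1}(o)$.

The relevant condition on $L$ is the following:
\begin{equation}\tag{$*$}\label{star}
\text{on each fiber of $\pi$, a nonzero section of $L$ vanishes nowhere.}
\end{equation}
It holds in multidegree $0$, since a section then has no zeros on a component
where it is not identically zero, and the fibers are connected.

\begin{lemma}\label{lem:euler}
If $L$ satisfies \eqref{star}, then $\cE_L=R^1\pi_*L(-x_1)$ is a vector bundle of
rank $g$, compatible with base change. The locus $Z(L)$ is closed in $S$, and
$c_g(\cE_L)$ is the push-forward of $o^![S_0]\in\CH_*(Z(L))$.
\end{lemma}

\begin{proof}
By \eqref{star}, $L(-x_1)$ has no nonzero sections on any fiber. The first
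assertion follows by Riemann--Roch and base change. The exact sequence
\begin{equation}\label{eq:seq}
0\to\pi_*L\to\cO_S\xrightarrow{\ \sigma\ }\cE_L\to R^1\pi_*L\to0
\end{equation}
defines a section $\sigma$ of $\cE_L$. After any base change, $\sigma$ vanishes
exactly when the trivialization along $x_1$ extends to a section of $L$. By
\eqref{star}, this happens exactly when $L$ is trivial. So the zero scheme of
$\sigma$ is $Z(L)$.

Over $S_0$, the pair $(\cE_L,\sigma)$ is pulled back from the corresponding pair
on $J$. There the zero scheme is $o$, which is regularly embedded of codimension
$g$. Hence $o^![S_0]$ is the localized top Chern class of $(\cE_L,\sigma)$, and
it pushes forward to $c_g(\cE_L)$
\cite[Theorem 6.2 and Proposition 14.1]{Fulton}.
\end{proof}

\begin{lemma}\label{lem:small}
If $\theta$ is small, a line bundle of $\theta$-stable multidegree $D$ on a
quasi-stable curve satisfies \eqref{star}.
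\end{lemma}

\begin{proof}
Let $G$ be the set of components on which a given nonzero section is not
identically zero. The section vanishes at the nodes leaving $G$, so
$D(G)\geq\val(G)$. We show that $D(G)<\val(G)$ if $G$ is a proper subset.

If $G$ consists of exceptional vertices, then $D(G)=|G|$ and $\val(G)=2|G|$. If
its complement does, then $D(G)<0$. Otherwise \eqref{eq:stab} is strict, and it
suffices to note that, for $W=G\cap V(\Gamma)$, smallness gives
\[
\theta(G)=\theta(W)\leq\tfrac12\val_\Gamma(W)\leq\tfrac12\val_{\widehat\Gamma}(G)\,.
\]
Thus $G$ contains all components. As the total degree is $0$, the section has no
zeros.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{sec:proofA}

Let $X$ be a nonsingular log modification which dominates $\oM^\theta_{g,A}$ and
is fine enough to represent $\logDR_{g,A}$. Let $L$ be the pull-back of
$\cL^\theta$, and $X_0\subset X$ the locus where it has multidegree $0$. We claim
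that $X_0=U$.

Over $X_0$ there are no exceptional components, and $L$ extends $\aj$. Hence
$X_0\subset U$. Conversely, the extension of $\aj$ to $U$ gives a line bundle
$L'$ of multidegree $0$. The bundle $L\otimes L'^{-1}$ is trivial on the generic
fiber, so by semicontinuity it has a nonzero section on every fiber over $U$. Its
multidegree is that of $L$. By Lemma \ref{lem:small} it is trivial on these
fibers, so $U\subset X_0$. Lemma \ref{lem:euler} now gives
\begin{equation}\label{eq:logDR}
\logDR_{g,A}=c_g(\cE_L)\in\CH^g(X)\,.
\end{equation}

The class $\mathsf{DR}^{\mathsf{op}}(L)$ is the refined pull-back of the closure
$\overline o$ of the zero section in the universal Picard space of total degree
$0$ \cite[Section 3]{BHPSS}. By semicontinuity, every line bundle in
$\overline o$ has a nonzero section. So the preimage of $\overline o$ in $X$ lies
in $X_0$, by \eqref{star}. In multidegree $0$ the zero section is already closed.
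Therefore $\mathsf{DR}^{\mathsf{op}}(L)$ is also the push-forward of $o^![X_0]$.
\qed

\section{Roots}\label{sec:roots}

\subsection{Blow-ups of the curve}\label{sec:blowup}

From now on, $(C/S,L)$ is as in Section \ref{sec:euler}, with $S$ a nonsingular
projective variety and $\pi$ projective and smooth outside a simple normal
crossings divisor $\partial S$. We write $\Gamma_s$ for the dual graph of $C_s$
and $D_s$ for the multidegree of $L$ on it.

Near a node, $C$ has the \'etale local equation $xy=t$. The divisor of $t$ is
supported on $\partial S$, and corresponds under $\Phi$ to the length $\ell_e$ of
the edge. Let $\nu\colon N\to S$ be the scheme of nodes with a chosen branch.
Locally $N$ is the divisor $\{t=0\}$, and its points over $s$ are the half-edges
of $\Gamma_s$. At such a point $h$, we take $x$ to be the coordinate along the
chosen branch. Then $x$ and $y$ are determined up to units, because their
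divisors are. Let $\mathbb L,\mathbb L'$ be the cotangent line bundles on $N$
generated by $dx,dy$, with Chern classes $\psi,\psi'$.

Fix $r\geq1$. Choose a generically finite surjection $p\colon T\to S$ from a
nonsingular projective variety, with $p^{-1}(\partial S)$ simple normal
crossings, such that
\begin{enumerate}
\item[(i)] every component of $\partial S$ pulls back to $r$ times a divisor,
\item[(ii)] the $r^{2g}$ roots of order $r$ of $L$ on the geometric generic fiber
are defined over $\mathbb C(T)$.
\end{enumerate}
A finite extension of the function field followed by a resolution achieves this;
for (i), adjoin $r$th roots of finitely many local equations. \'Etale locally on
$T$ we can then write $t=\tau^r$.

Let $w\colon N_T\to\ZZ/r$ be locally constant with $w(h')=-w(h)$, and put
\[
a=\ow(h)\,,\qquad b=r-a\,.
\]
The ideals $(x^a,y^b)$ glue to an ideal sheaf on $C_T$, cosupported at the nodes
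where $w\neq0$. Let $f\colon C_w\to C_T$ be its normalized blow-up, and $B$ the
Cartier divisor that it defines on $C_w$. Where $a>0$, the blow-up has two
charts,
\begin{equation}\label{eq:charts}
xu=\tau^b,\ \ y=\tau^au\qquad\text{and}\qquad yu'=\tau^a,\ \ x=\tau^bu'\,,
\end{equation}
glued by $uu'=1$. Indeed, the charts are normal and $y^b=u^rx^a$. The divisor $B$
has equation $x^a$ in the first chart and $y^b$ in the second.

So $\pi_w\colon C_w\to T$ is again a family of nodal curves, with a
$\mathbb P^1$ inserted at each node where $w\neq0$. The bundle $\cO(-B)$ has
degree $r$ on each inserted curve, and $B$ meets the branch $h$ with multiplicity
$\ow(h)$. Consequently:
\begin{equation}\label{eq:divisible}
\parbox{0.8\textwidth}{the multidegree of $L(-B)$ over $s$ is divisible by $r$ if
and only if $w$ is a weighting of $(\Gamma_s,D_s)$.}
\end{equation}

\subsection{Counting roots}

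\begin{definition}
A \emph{root} of $L$ is a pair $(w,M)$, with $w$ as above and $M$ a line bundle
on $C_w$ trivialized along $x_1$, together with an isomorphism
$M^{\otimes r}\cong L(-B)$ respecting the trivializations.
\end{definition}

The definition makes sense over any \'etale $T$-scheme, and roots have no
automorphisms. It also makes sense over a point $s\in T$, since a flow on
$\Gamma_s$ extends uniquely to a locally constant function on $N_T$ \'etale
locally at $s$.

\begin{proposition}\label{prop:roots}
There are $r^{2g}$ roots $(w_i,M_i)$ over $T$ whose restrictions to any point $s$
run exactly once through the roots over $s$. Every weighting of $(\Gamma_s,D_s)$
occurs equally often among the $w_i$.
\end{proposition}

\begin{proof}
A root over a connected \'etale $T$-scheme is determined by its generic fiber. To
see this, let $(w,M)$ and $(\widetilde w,\widetilde M)$ be generically isomorphic
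by a map $\varphi$. Then $\varphi^r$ is generically the identity of $L$. By
normality, $\varphi$ is an isomorphism over the smooth locus of $\pi$. On a
branch $h$ of a fiber, $\varphi$ is therefore a meromorphic section of
$M^{-1}\otimes\widetilde M$ whose $r$th power has order
$\ow(h)-\overline{\widetilde w}(h)$ at the node. This order is divisible by $r$,
so $w=\widetilde w$. Now $\varphi^r$ is an isomorphism on the normal variety
$C_w$, and hence so is $\varphi$.

Fix $s\in T$ and let $h^1=h^1(\Gamma_s)$. The Jacobian of the fiber of any $C_w$
over $s$ is a divisible group with $r^{2g-h^1}$ points of $r$-torsion. By
\eqref{eq:divisible}, each of the $r^{h^1}$ weightings supports exactly
$r^{2g-h^1}$ roots over $s$, and there are no others. This makes $r^{2g}$ in all.

Multiplication by $r$ on the relative Picard space is \'etale, so these roots
extend to a connected \'etale neighborhood of $s$. By the first paragraph they
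stay distinct on the generic fiber, and so exhaust the $r^{2g}$ generic roots.
Thus each generic root extends near every point of $T$. The extensions are
unique, so they glue.
\end{proof}

\subsection{The sum of the Euler classes}

\begin{proposition}\label{prop:sum}
If $L$ satisfies \eqref{star}, then so does each $M_i$, and
\[
p^*c_g(\cE_L)=\sum_i c_g(\cE_{M_i})\,.
\]
\end{proposition}

\begin{proof}
Consider a nonzero section of $M_i$ on the fiber over $s$. Since $M_i$ has degree
$1$ on the inserted curves, the section is not identically zero on the other
components. Its $r$th power, under the map $L(-B)\to L$, therefore gives a
nonzero section of $L$ on $C_s$, which vanishes nowhere. So the original section
vanishes nowhere, $B$ misses the fiber, and $L$ is trivial on it.

Conversely, if $L$ is trivial on $C_s$, exactly one root over $s$ is trivial.
Hence $Z(L)\subset T$ is the disjoint union of the closed sets $Z(M_i)$. On the
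open set where $M_i$ has multidegree $0$, we have $C_{w_i}=C_T$ and
$\aj_L=[r]\circ\aj_{M_i}$. As $[r]\colon J\to J$ is \'etale, $o$ is open in
$[r]^{-1}(o)$. So the Gysin classes of $L$ and $M_i$ agree along $Z(M_i)$, and
Lemma \ref{lem:euler} concludes the proof.
\end{proof}

\section{Averages over weightings}

\subsection{Graphs}

The weightings of $(\Gamma,D)$ form a torsor under $H_1(\Gamma,\ZZ/r)$.
Contracting edges induces a surjection on $H_1$, and so preserves averages of
functions of the remaining edges. Thus the series $\Cont^r_{\Gamma_s,D_s}$ glue
to a strict piecewise power series $\Cont^r$ on $S$.

\begin{lemma}\label{lem:poly}
Orient the edges of a connected graph $\Gamma$. The average over the weightings
of $(\Gamma,D)$ of a polynomial in $r$ and the $\ow(e)$ is, for large $r$, a
polynomial in $r$.
\end{lemma}

\begin{proof}
Call a power series depending on $r$ \emph{good} if each coefficient is a
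polynomial in $r$ for large $r$. We show by induction on $h^1(\Gamma)$, for all
$D$ at once, that
\[
F_{\Gamma,D}=r^{-h^1(\Gamma)}\sum_w\exp\Big(\sum_e\ow(e)z_e\Big)\in\QQ[[z]]
\]
is good. On a tree there is a unique integral flow $c$ with $\dv(c)=D$. For large
$r$, we have $\ow(e)=c(e)$ or $r+c(e)$ according to the sign of $c(e)$, and the
claim is clear.

Let $e$ be a nonseparating edge, and let $\partial e$ be its head minus its tail.
Adding $1$ to $w(e)$ is a bijection from the weightings for $D$ to those for
$D+\partial e$. It raises $\ow(e)$ by $1$, except that the value $r$ is replaced
by $0$. The weightings with $w(e)=0$ are the weightings of $\Gamma\setminus e$.
Hence
\[
\exp(z_e)\,F_{\Gamma,D}=F_{\Gamma,D+\partial e}
+\frac{\exp(rz_e)-1}{r}\,F_{\Gamma\setminus e,\,D+\partial e}\,.
\]
The last term is good by induction. Apply the relation, forwards or backwards, to
the successive edges of a cycle. The divisor returns to $D$, so
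$(\exp(z)-1)F_{\Gamma,D}$ is good, where $z=\sum\pm z_e$ is a nonzero linear
form. Now $\exp(z)-1$ is $z$ times a unit independent of $r$. After a linear
change of variables $z$ is a coordinate, and division by $z$ only relabels the
coefficients.
\end{proof}

Since $\ow(h)\ow(h')=\ow(h)(r-\ow(h))$, the lemma applies to the coefficients of
$\Cont^r$. Setting $r=0$ gives a strict piecewise power series $\Cont$ on $S$.

\subsection{Families}

Let $\mathsf R$ be the polynomial ring over $\CH^*(S)[r]$ in symbols
$[F,\gamma]$, where $\gamma\in\CH_*(N)$ and $F\in\QQ[r,a]$ is divisible by
$a(r-a)$. Here $r$ is a variable, and $\mathsf R$ depends only on $C/S$.

Given an integer $r$, a cover $p\colon T\to S$, and a root $(w,M)$, each
$Q\in\mathsf R$ has a value $Q(w)\in\CH^*(T)$. It is obtained by pulling back the
coefficients and substituting
\[
[F,\gamma]\ \mapsto\ \nu_*\big(F(r,\ow)\cdot p^!\gamma\big)\,.
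\]
The map $p^!\colon\CH_*(N)\to\CH_*(N_T)$ is the refined Gysin map, and the
locally constant function $F(r,\ow)$ acts by scaling on each connected component.

\begin{lemma}\label{lem:average}
For each $Q\in\mathsf R$ there is a polynomial
$\langle Q\rangle\in\CH^*(S)[r]$ such that, for all large $r$,
\[
r^{-2g}\sum_iQ(w_i)=p^*\langle Q\rangle(r)\,.
\]
\end{lemma}

\begin{proof}
We may assume $Q=[F_1,\gamma_1]\cdots[F_m,\gamma_m]$. Let
$\nu^m\colon N^m\to S$ be the $m$-fold fiber power of $\nu$, and let
$\gamma\in\CH_*(N^m)$ be the refined product of the $\gamma_j$, defined by the
diagonal of the nonsingular variety $S$ \cite[Section 8.1]{Fulton}. Refined
products commute with $p^!$, with proper push-forward, and with restriction to
connected components. Therefore
\[
Q(w)=\nu^m_*\Big(\prod_{j=1}^mF_j\big(r,\ow(h_j)\big)\cdot p^!\gamma\Big)\,,
\]
where $(h_1,\ldots,h_m)$ denotes a point of $N^m_T$.

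By Proposition \ref{prop:roots}, the average of $\prod_jF_j(r,\ow(h_j))$ over the
roots is its average over the weightings of the dual graph at that point. It
depends only on the image of the point in $N^m$. As $N^m_T\to N^m$ is proper and
surjective, we obtain a locally constant function $\phi_r$ on $N^m$.

The divisibility of $F_j$ gives $F_j(r,\ow(h'))=F_j(r,r-\ow(h))$, even when
$w(h)=0$. So Lemma \ref{lem:poly} applies: on each of the finitely many
components of $N^m$, the value of $\phi_r$ is a polynomial in $r$ for large $r$.
Take $\langle Q\rangle=\nu^m_*(\phi_r\gamma)$.
\end{proof}

\section{Theorem \ref{thmB}}

\subsection{Riemann--Roch}

Assume that $L$ satisfies \eqref{star}, and define
\[
\Theta=-\tfrac12\eta_L+\tfrac14\big[a(r-a),[N]\big]\in\mathsf R\,.
\]
Since $N$ is locally a Cartier divisor in $S$, we have $p^![N]=[N_T]$. Each node
has two branches, so
\begin{equation}\label{eq:Theta}
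\Theta(w)=-\frac12\,p^*\eta_L
+\Phi\Big(\sum_{e=\{h,h'\}}\frac{\ow(h)\,\ow(h')}2\,\ell_e\Big)\,.
\end{equation}

\begin{proposition}\label{prop:RR}
There are elements $Q_j\in\mathsf R$ for $j\geq1$, with
$Q_1\equiv\Theta\bmod r$, such that
\[
r^{j+1}\ch_j(\cE_M)=Q_j(w)
\]
for every $r$ and every root $(w,M)$.
\end{proposition}

\begin{proof}
Put $\xi=c_1(L)$ and $\zeta=-c_1(\cO(B))/r$, so that $c_1(M)=\xi/r+\zeta$. Let
$\td_\pi$ be the Todd class of the virtual tangent bundle $\Omega_\pi^\vee$. By
\eqref{eq:seq} and Riemann--Roch for local complete intersection morphisms
\cite[Section 18.3]{Fulton},
\[
1-\ch(\cE_M)=\pi_{w*}\big(\exp(\xi/r)\exp(\zeta)\,\td_{\pi_w}\cap[C_w]\big)\,.
\]
Since $Rf_*\cO=\cO$, Riemann--Roch also gives
$f_*(\td_{\pi_w}\cap[C_w])=\td_\pi\cap[C_T]$. Writing
$\exp(\zeta)=1+\zeta H(\zeta)$, we find
\begin{equation}\label{eq:RR1}
1-\ch(\cE_M)=p^*\pi_*\big(\exp(\xi/r)\,\td_\pi\cap[C]\big)
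-\frac1r\,\pi_{w*}\big(\exp(\xi/r)H(\zeta)\,\td_{\pi_w}\cap[B]\big)\,.
\end{equation}

Let $N'$ be a reduced irreducible component of $N_T$ on which $a>0$. The inserted
curves form a $\mathbb P^1$-bundle $\rho\colon Y\to N'$ with disjoint sections
$q=\{u=0\}$ and $q'=\{u'=0\}$. The class $\xi$ on $Y$ is pulled back from $N'$.
We read off three facts from the charts \eqref{eq:charts}.

\vspace{6pt}
\noindent$\bullet$ The order of $x^a=(\tau^b/u)^a$ along $Y$ is $ab/r$ times the
order of $t$, and the latter is the multiplicity of $N'$ in $N_T$. So $[B]$ is
the image of $\frac{ab}{2r}\rho^*[N_T]$, the factor $\frac12$ accounting for the
two branches.

\vspace{6pt}
\noindent$\bullet$ The function $x^a=u'^ry^b$ defines a map
$\mathbb L^{\otimes a}\to\cO(-B)|_Y$ with divisor $rq'$. Together with the
symmetric statement, this gives
\[
\zeta=\frac ar\psi+q'=\frac br\psi'+q\,.
\]

\noindent$\bullet$ In the first chart, $\Omega_{\pi_w}$ is generated by $dx$ and
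$du$ with the single relation $u\,dx+x\,du$. On $Y$ the relation becomes $u\,dx$,
which is still injective. So $\Omega_{\pi_w}|_Y$ is an extension of
$\Omega_\rho=\cO(-q-q')$ by $\mathbb L|_q\oplus\mathbb L'|_{q'}$. Its class in
$K$-theory is
\[
\cO(-q-q')+\mathbb L\cdot\big(1-\cO(-q)\big)+\mathbb L'\cdot\big(1-\cO(-q')\big)\,,
\]
and its first Chern class is $0$.

\vspace{6pt}
It follows that $H(\zeta)\,\td_{\pi_w}$ restricts on $Y$ to a fixed power series
in $\psi,\psi',\frac ar\psi,q,q'$ which begins $1+\frac12\zeta$. We have $qq'=0$
and $q-q'=\delta$, where $\delta=\frac ar\psi-\frac br\psi'$. Hence
$\rho_*q^{m+1}=\delta^m$ and $\rho_*q'^{m+1}=(-\delta)^m$. The series therefore
pushes forward to $K(\psi,\psi',\frac ar\psi,\frac br\psi')$, where $K$ is a
power series with constant term $\frac12$ that does not depend on $r$ or $w$.
Equation \eqref{eq:RR1} becomes
\begin{multline*}
\ch(\cE_M)=1-p^*\pi_*\big(\exp(\xi/r)\,\td_\pi\cap[C]\big)\\
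+\nu_*\Big(\frac{ab}{2r^2}\,\exp(\xi/r)\,
K\Big(\psi,\psi',\frac ar\psi,\frac br\psi'\Big)\cap p^![N]\Big)\,,
\end{multline*}
where the components with $a=0$ contribute nothing.

In codimension $j$, all denominators divide $r^{j+1}$. Clearing them defines
$Q_j$. For $j=1$, the terms of $Q_1$ without a factor $r$ are
$-\frac12\pi_*\xi^2$ and $\frac14[ab,[N]]$.
\end{proof}

\subsection{The formula}

\begin{theorem}\label{thm:general}
Let $(C/S,L)$ be as in Section \ref{sec:blowup}, and assume \eqref{star}. The
codimension $d$ part of
\[
\exp\big(-\tfrac12\eta_L\big)\cdot\Phi(\Cont)
\]
equals $c_g(\cE_L)$ for $d=g$ and vanishes for $d>g$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:RR}, $r^{2j}\ch_j(\cE_M)$ is the value of $r^{j-1}Q_j$.
Modulo $r$, this element is $\Theta$ for $j=1$ and $0$ for $j\geq2$. Since
$c=\exp\big(\sum_j(-1)^{j-1}(j-1)!\,\ch_j\big)$, there are elements
$R_d\in\mathsf R$ such that
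\[
r^{2d}c_d(\cE_M)=\frac{\Theta(w)^d}{d!}+r\,R_d(w)
\]
for every $r$ and every root.

We average the equation over the $r^{2g}$ roots. For $d=g$, the left side gives
$p^*c_g(\cE_L)$, by Proposition \ref{prop:sum}. For $d>g$, it gives $0$, because
$\cE_M$ has rank $g$. On the right, $\Phi$ is a ring homomorphism, and on each
cone of $T$ all weightings occur equally often. So \eqref{eq:Theta} yields
\[
r^{-2g}\sum_i\exp\Theta(w_i)
=p^*\Big(\exp\big(-\tfrac12\eta_L\big)\cdot\Phi(\Cont^r)\Big)\,.
\]
The map $p^*$ is injective. By Lemma \ref{lem:average}, for all large $r$,
\[
\Big[\exp\big(-\tfrac12\eta_L\big)\cdot\Phi(\Cont^r)\Big]_d
+r\,\langle R_d\rangle(r)=
\begin{cases}c_g(\cE_L)&\text{if }d=g\,,\\0&\text{if }d>g\,.\end{cases}
\]
This is an identity of polynomials in $r$ with coefficients in $\CH^*(S)$. Set
$r=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Let $X$ be as in Section \ref{sec:proofA}. By Chow's lemma and resolution of
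singularities, there is a generically finite surjection $S\to X$ from a
nonsingular projective variety on which the preimage of the boundary is simple
normal crossings. Pull-back to $S$ is injective on Chow groups.

The family $\mathcal C^\theta$ is projective over $S$, since
$(\omega^{\log})^{\otimes m}\otimes\cL^\theta$ is relatively ample for large $m$.
By Lemma \ref{lem:small}, Theorem \ref{thm:general} applies to
$(\mathcal C^\theta,\cL^\theta)$. For this family $\Cont=\mathfrak P$ by
definition, and $c_g(\cE_{\cL^\theta})=\logDR_{g,A}$ by \eqref{eq:logDR}.

It remains to check that $\eta_{\cL^\theta}=\eta+\Phi(\mathfrak L)$. From
$\cL^\theta=\cL(\alpha)$ we get
\[
\eta_{\cL^\theta}=\eta_{\cL}+\pi_*\big(c_1(\cL\otimes\cL^\theta)\cap[\alpha]\big)\,.
\]
The first term is $\eta$, because $\omega^{\log}$ is trivial along the markings
and $\pi_*[x_i]^2=-\psi_i$. The second is a combination of boundary divisors.
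Over the generic point of one of them, the multiplicity of $[\alpha]$ along a
component $v$ of the fiber is the value of $\alpha(v)$ on the generator of the
corresponding ray. The degree of $\cL\otimes\cL^\theta$ on that component is
$(\mdeg+D)(v)$. So the second term is $\Phi(\mathfrak L)$. \qed

\section{The subdivision}\label{sec:subdivision}

For completeness, we prove the combinatorial facts used in Section
\ref{sec:stab} to define $\widetilde\Sigma^\theta$. The argument is independent
of the previous sections.

\subsection{Existence and uniqueness}

Fix a stable graph $\Gamma$ with oriented edges and lengths $\ell_e>0$. For
$\alpha\in\RR^{V(\Gamma)}$, let $\alpha_e$ be the increment along $e$, and put
$m_e=\lfloor\alpha_e/\ell_e\rfloor$. The requirement $D=1$ at an exceptional
vertex says that the slope increases there by $1$. Hence the values of $\alpha$
on $V(\Gamma)$ determine $\widehat\Gamma$, $\widehat\ell$, and $I$:
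\begin{enumerate}
\item[(i)] if $\alpha_e=m_e\ell_e$, then $e$ is not subdivided and has slope
$m_e$,
\item[(ii)] otherwise $e$ has two pieces of slopes $m_e$ and $m_e+1$, the second
of length $\alpha_e-m_e\ell_e$.
\end{enumerate}
Consider the function
\[
\Psi(\alpha)=\sum_e\,\max_{m\in\ZZ}
\Big(\big(m+\tfrac12\big)\alpha_e-\frac{m(m+1)}2\,\ell_e\Big)
+\sum_v(\theta-\mdeg)(v)\,\alpha(v)
\]
on $\RR^{V(\Gamma)}$ modulo constants. It is convex, piecewise linear, of
quadratic growth, and independent of the orientation. The maximum for $e$ is
attained at $m=m_e$.

For $W\subset V(\Gamma)$, let $W^+$ consist of $W$ and the adjacent exceptional
vertices, and let $1_W$ be the indicator function. Orient the edges between $W$
and its complement towards $W$. Each contributes $m_e+\frac12$ to the one-sided
derivative of $\Psi$ in the direction $1_W$, and $m_e$ to $\dv(I)(W^+)$. So the
derivative equals
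\[
\theta(W^+)+\tfrac12\val(W^+)-D(W^+)\,.
\]
Among the sets $G$ with $G\cap V(\Gamma)=W$, the quantity
$\theta(G)+\frac12\val(G)-D(G)$ is smallest for $G=W^+$, as one checks for one
exceptional vertex at a time. Modulo constants, any direction is a positive
combination of the $1_W$ for a chain of subsets $W$, and the derivative is
additive on such combinations.

Therefore $D$ is semistable exactly when $\alpha$ minimizes $\Psi$, and stable
exactly when the minimum is strict. A minimum exists, and nondegeneracy makes it
strict. This proves existence and uniqueness.

\subsection{The cones}

Normalize $\alpha$ to vanish at the vertex of $x_1$. The inequalities
$m_e\ell_e\leq\alpha_e\leq(m_e+1)\ell_e$, for varying integers $m_e$, define a
rational fan in the space of pairs $(\alpha,\ell)$. Its open cones are the loci
of constant type $(\widehat\Gamma,I)$, for $\Gamma$ and its contractions.

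Passing to a face contracts edges of $\widehat\Gamma$, which preserves the
inequalities \eqref{eq:stab}. So the cones of stable type form a subfan. The
subfan is finite. Indeed, $D$ is bounded, and the slopes crossing a level set of
$\alpha$ all have the same sign, so that $|I|\leq\sum_v|\dv(I)(v)|$.

By existence and uniqueness, the support of the subfan projects bijectively onto
$\sigma_\Gamma$. The images of its cones thus subdivide $\sigma_\Gamma$,
compatibly with contractions and automorphisms, and $\alpha$ and $\widehat\ell$
are linear on each of them.

Finally, the edges which are not subdivided connect $\Gamma$. Otherwise, for some
proper nonempty $W$, every edge leaving $W$ would be subdivided. The derivatives
of $\Psi$ in the directions $\pm1_W$ would then have sum $0$, contradicting
strictness. By (i) and (ii), it follows that $\alpha$ and $\widehat\ell$ are
integral combinations of the $\ell_e$. \qed

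\end{document}
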